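\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\RR{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Convex solutions of an exterior over-determined problem]{Existence and non-existence of convex solutions to a Serrin-type problem for Hessian equations in the exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-Hessian equation outside an unknown bounded domain in $\RR^d$, with constant Dirichlet and Neumann data and a prescribed quadratic $\frac12x\cdot Ax+b\cdot x+c$ at infinity. A theorem of B.~Wang and Z.~Wang asserts that a strictly convex solution exists whenever $c$ is below an explicit constant $\bar c(A,b)$. We show that this assertion is false, and we give a short proof of a corrected version. For all $1\le k\le d$ and all $A$, the domain and the solution exist and are unique once $c$ is sufficiently negative. The range $c<\bar c$ is correct when $A$ is close to the identity.
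\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^d$ be a smooth bounded domain with outer unit normal $\nu$. Serrin \cite{Se} proved that if $\Delta u=d$ in $\Omega$, with $u=0$ and $\partial u/\partial\nu=1$ on $\partial\Omega$, then $\Omega$ is a unit ball. Weinberger \cite{We} found a second proof, based on an auxiliary function and an integral identity. Brandolini-Nitsch-Salani-Trombetti \cite{BNST} reached the same conclusion for the equation $\sigma_k(D^2u)=\binom dk$. Here $\sigma_k(M)$ is the $k$-th elementary symmetric function of the eigenvalues of $M$.

This paper concerns the exterior version of the problem, for $d\ge3$ and $1\le k\le d$:
\begin{equation}\label{eq}
\sigma_k(D^2u)=\binom dk\quad\text{in }\RR^d\setminus\bar\Omega,
\end{equation}
\begin{equation}\label{bc}
u=0,\quad \partial u/\partial\nu=1\quad\text{on }\partial\Omega,
\end{equation}
\begin{equation}\label{inf}
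u(x)-\Big(\frac12x\cdot Ax+b\cdot x+c\Big)\to0\quad\text{as }|x|\to\infty.
\end{equation}

\begin{Def}
We write $\mathcal A_k$ for the set of positive definite symmetric matrices $A$ with $\sigma_k(A)=\binom dk$. A \emph{convex solution} is a pair $(\Omega,u)$ satisfying \eqref{eq}-\eqref{inf}, with $u\in C^2(\RR^d\setminus\Omega)$ and $D^2u\ge0$. It is \emph{strictly convex} if moreover $u\in C^\infty(\RR^d\setminus\Omega)$ and $D^2u>0$ on $\RR^d\setminus\Omega$.
\end{Def}

For a given domain, the exterior Dirichlet problem with condition \eqref{inf} was solved by Caffarelli-Li \cite{CL} for $k=d$, and by Bao-Li-Li \cite{BLL} for $2\le k\le d-1$. The over-determined problem \eqref{eq}-\eqref{inf} was introduced by Wang-Wang \cite{WW}. Put
\[
\bar c=\bar c(A,b)=\frac{|b|^2}{2\lambda_{\max}(A)}-\frac1{2\lambda_{\min}(A)},
\]
where $\lambda_{\max}$ and $\lambda_{\min}$ denote the extreme eigenvalues. Their main result \cite[Theorem 1.4]{WW} states that there is a unique strictly convex solution for every $2\le k\le d$, $A\in\mathcal A_k$, $b\in\RR^d$ and $c<\bar c$. For $k=1$ the same statement is made in \cite[Theorem 1.5]{WW} under the hypothesis $\lambda_{\max}(A)<1/2$. No matrix of trace $d$ satisfies this hypothesis. The condition that appears in \cite[Section 3]{WW} is $\lambda_{\max}(A)<d/2$.

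\subsection{Main results}

We do not prove the theorem of \cite{WW} in the stated range $c<\bar c$, because it is false in that range. It becomes true when $\bar c$ is replaced by a suitable constant, and then the case $k=1$ needs no extra hypothesis.

\begin{thm}\label{exist}
Let $d\ge3$, $1\le k\le d$, $A\in\mathcal A_k$ and $b\in\RR^d$. There is a constant $c_0=c_0(d,k,A,b)$ such that, for every $c<c_0$, the problem \eqref{eq}-\eqref{inf} has a strictly convex solution $(\Omega,u)$. It is the only convex solution, and the difference in \eqref{inf} is $O(|x|^{2-d})$. If $A$ belongs to a certain neighborhood of $I$ in $\mathcal A_k$, depending only on $d$ and $k$, then one can take $c_0=\bar c$.
\end{thm}

In the next two theorems $\bar c=-1/(2\varepsilon)$.

\begin{thm}\label{non}
Let $d\ge3$, $2\le k\le d$ and $K>1/2$. Let $A=\diag(\Lambda,\varepsilon,\dots,\varepsilon)\in\mathcal A_k$, $b=0$ and $c=-K/\varepsilon$. If $\varepsilon>0$ is sufficiently small, then \eqref{eq}-\eqref{inf} has no convex solution.
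\end{thm}

\begin{thm}\label{non1}
Let $d\ge3$ and $k=1$. Let $A=\diag(\varepsilon,\beta,\dots,\beta)$ with $\beta=\frac{d-\varepsilon}{d-1}<\frac d2$, and let $b=0$ and $c=-\frac1{2\varepsilon}-1$. If $\varepsilon>0$ is sufficiently small, then \eqref{eq}-\eqref{inf} has no convex solution.
\end{thm}

\subsection{Questions and comments}

The gap in \cite{WW} is the estimate of the double normal derivative, in Step 2 of Lemma 4.3 and again in Lemma 5.5. There the function $p\cdot Du^*-2u^*$ is shown to attain its maximum on the inner sphere, and a sign for its normal derivative is inferred on the whole sphere. The sign follows only at a maximum point. By Theorem \ref{non}, the argument cannot be repaired for $k\ge2$ in any range of the form $c<-K/\lambda_{\min}(A)$, $b=0$, with $K$ independent of $A$.

We do not compute $c_0$, and we leave the following open.

\begin{question}
For fixed $A$ and $b$, do the values of $c$ for which there is a strictly convex solution form a half-line? If so, how does its endpoint depend on $A$?
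\end{question}

\subsection{Outline of the proof}

A translation turns $(b,c)$ into $(0,c')$, where $c'=c-\frac12b\cdot A^{-1}b$. When $c'<0$, set $\delta=|c'|^{-1/2}$ and replace $u$ by $\delta^2u(x/\delta)$. The problem becomes \eqref{eq} together with
\begin{equation}\label{P}
u=0,\ \ \partial u/\partial\nu=\delta\ \text{ on }\partial\Omega,\qquad u-q\to0\ \text{ at infinity},
\end{equation}
where $q(x)=\frac12x\cdot Ax-1$. We call this problem $P(A,\delta)$. The inequality $c<\bar c$ implies $c'<-1/(2\lambda_{\min}(A))$, and therefore
\begin{equation}\label{range}
\delta^2\le2\lambda_{\min}(A)\le2.
\end{equation}

As in \cite{WW}, we pass to the Legendre transform $v$, which solves a Robin problem outside the ball $B_\delta$ (Section 2). The existence proof has three steps.

Step 1. In Section 3 we compare $u$ with $q$, and with solutions of one linear equation with constant coefficients. This gives uniqueness, the decay at infinity, and a ball $B_{2\rho}\subset\Omega$ with $\rho$ independent of $\delta$.

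Step 2. In Section 4 we bound $D^2v$ for small $\delta$. The main point is that the maximum principle applies to
\[
\frac{p\cdot Dv-v}{(v-\rho|p|)^{k+1}}.
\]
It gives $u\le C|Du|^{k+1}$ near $\partial\Omega$, and a quadratic barrier then bounds the double normal derivative of $v$.

Step 3. In Section 5 we deform $I$ into $A$, working directly on the exterior domain.

This route avoids several parts of \cite{WW}: the subsolutions built from an ODE, the nonlinear problems on large annuli with their outer boundary estimates, the local gradient estimates, and the Pogorelov estimate. Theorems \ref{non} and \ref{non1} are proved in Section 6.

The dual problem, differentiation along rotations, and the function $2v-p\cdot Dv$ come from \cite{WW}. Dividing by a support function minus a constant is a device of Tso \cite{Ts}. For the Monge-Amp\`ere obstacle problem, which corresponds to $k=d$ and $\delta=0$, growth of order $|p|^{d+1}$ was obtained from Pogorelov-type estimates by Savin \cite{Sa1} and Huang-Tang-Wang \cite{HTW}. Our quadratic barrier is a $P$-function of the kind used in \cite{We,PS}. The proof of Theorem \ref{non} adapts the classical fact, due to Aleksandrov and Heinz \cite{He}, that a convex function of two variables with $\det D^2V\ge1$ cannot be affine on a segment.

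\section{The dual problem}

We always extend $u$ by zero to $\Omega$, and we set $v(p)=\sup_x(p\cdot x-u(x))$. The Legendre transform of $q$ is $q^*(p)=\frac12p\cdot A^{-1}p+1$.

\begin{lem}\label{ext}
Let $(\Omega,u)$ be a convex solution of $P(A,\delta)$. Then $\Omega$ is convex and $u$ is convex on $\RR^d$. Outside $\Omega$ we have $u\ge\delta\dist(\cdot,\Omega)$ and $|Du|\ge\delta$. On $\bar B_\delta$, the function $v$ equals the support function of $\Omega$.
\end{lem}

\begin{proof}
The second fundamental form of $\partial\Omega$ is the tangential part of $D^2u/\delta$. So the connected set $\Omega$ is locally convex, hence convex. On each outer normal ray $u$ is convex, with initial value $0$ and initial slope $\delta$. This gives the two inequalities. On any line, $u$ is nonnegative, vanishes on the intersection with $\bar\Omega$, and is convex on each remaining piece. Hence $u$ is convex. Finally, if $|p|\le\delta$ and $y$ is the point of $\bar\Omega$ nearest to $x$, then $p\cdot x-u(x)\le p\cdot y$.
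\end{proof}

For positive definite $M$, let
\[
G(M)=-\log\sigma_k(M^{-1})=\log\frac{\sigma_d(M)}{\sigma_{d-k}(M)}.
\]
This operator is elliptic. It is concave by the classical concavity of $(\sigma_d/\sigma_{d-k})^{1/k}$. With $\mathcal Rf=f-p\cdot Df$, the dual problem is
\begin{equation}\label{dual}
\begin{gathered}
G(D^2v)=-\log\binom dk,\quad D^2v>0\quad\text{in }\RR^d\setminus B_\delta,\\
\mathcal Rv=0\ \text{ on }\partial B_\delta,\qquad v-q^*\to0\ \text{ at infinity}.
\end{gathered}
\end{equation}

\begin{lem}\label{leg}
The Legendre transform is a bijection between the strictly convex solutions of $P(A,\delta)$ and the solutions $v\in C^\infty(\RR^d\setminus B_\delta)$ of \eqref{dual}.
\end{lem}

\begin{proof}
Let $(\Omega,u)$ be a strictly convex solution. The subdifferential of $u$ is $\{0\}$ in $\Omega$, and it is the segment $[0,\delta\nu]$ on $\partial\Omega$. Since $u$ is superlinear, every $p$ with $|p|\ge\delta$ is a subgradient on some nonempty convex set, and this set avoids $\Omega$. The function $u$ is affine on it, so it is a single point. Thus $Du$ is a diffeomorphism of $\RR^d\setminus\Omega$ onto $\RR^d\setminus B_\delta$. At $p=Du(x)$ we have $D^2v=(D^2u)^{-1}$ and $\mathcal Rv=-u(x)$. Moreover,
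\begin{equation}\label{asy}
(q-u)(A^{-1}p)\le(v-q^*)(p)\le(q-u)(Dv(p)).
\end{equation}
Hence $v$ solves \eqref{dual}.

Conversely, let $v$ solve \eqref{dual}, and let $h$ be the $1$-homogeneous function equal to $v$ on $\partial B_\delta$. The boundary condition gives $Dh=Dv$ on $\partial B_\delta$, so $D^2h=D^2v>0$ on the tangent spaces of this sphere. Hence $h$ is the support function of a smooth convex body $\bar\Omega$ with positive curvatures, and $Dv(\delta\nu)$ is its boundary point with normal $\nu$.

Extend $v$ by $h$ inside $B_\delta$. The extension is $C^1$ away from the origin and has nonnegative Hessian on both sides of the sphere, so it is convex. Its Legendre transform $u$ vanishes exactly on $\partial v(0)=\bar\Omega$. Since $v$ is superlinear and $D^2v>0$ outside $B_\delta$, the map $Dv$ is a diffeomorphism of $\RR^d\setminus B_\delta$ onto $\RR^d\setminus\Omega$. Its inverse is $Du$. Together with \eqref{asy}, with the roles of $u$ and $v$ exchanged, this shows that $u$ solves $P(A,\delta)$.
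\end{proof}

For a solution of \eqref{dual} we write
\[
r=|p|,\qquad n=p/r,\qquad w=p\cdot Dv-v,\qquad L=G^{ij}(D^2v)\partial_{ij},
\]
where $G^{ij}=\partial G/\partial M_{ij}$. We also put $|Df|_G^2=G^{ij}f_if_j$. The function $w$ vanishes on $\partial B_\delta$ and is positive outside.

At any given point we may choose axes in which $D^2v=\diag(1/\lambda_1,\dots,1/\lambda_d)$ with $\lambda_1\ge\dots\ge\lambda_d>0$. The $\lambda_i$ are the eigenvalues of $D^2u$. In these axes,
\begin{equation}\label{theta}
G^{ij}=\theta_i\lambda_i\delta_{ij},\qquad \theta_i=\frac{\lambda_i}{\sigma_k}\frac{\partial\sigma_k}{\partial\lambda_i}\in(0,1],\qquad\sum_i\theta_i=k.
\end{equation}
Differentiating the equation gives $Lv_j=0$. Since $w_{ij}=v_{ij}+p_lv_{ijl}$, we obtain
\begin{equation}\label{id}
Lv=Lw=k,\qquad w_i=\frac{p_i}{\lambda_i},\qquad Lr=\frac1r\sum_i\theta_i\lambda_i(1-n_i^2).
\end{equation}

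\section{The comparison functions}

\begin{lem}\label{comp}
The problem $P(A,\delta)$ has at most one convex solution. If \eqref{range} holds, this solution satisfies $u\ge q$.
\end{lem}

\begin{proof}
Let $(\Omega,u)$ be a convex solution. Let $U$ be either another convex solution or, under \eqref{range}, the function $\max(q,0)$. In both cases $U$ is a $C^2$ convex solution of the equation on $\{U>0\}$, and $|DU|\ge\delta$ there. In the second case this holds because $|Ax|^2\ge\lambda_{\min}(A)\,x\cdot Ax$. It suffices to prove that $U\le u$.

Otherwise $U-u$ attains a positive maximum on a compact set $Z\subset\{U>0\}$. On $\{U>0\}\setminus\Omega$, the difference $U-u$ solves a linear equation with coefficients
\[
\int_0^1\sigma_k^{ij}\big((1-t)D^2u+tD^2U\big)\,dt.
\]
These coefficients are continuous. They are positive definite, because the matrices involved are nonnegative and have rank at least $k$. By the strong maximum principle, $Z\setminus\bar\Omega$ is open and closed in the connected unbounded set $\RR^d\setminus\bar\Omega$. So it is empty.

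Thus $U$ attains its maximum over $\bar\Omega$ at a point $x\in Z$. Since $|DU(x)|\ge\delta$, we have $x\in\partial\Omega$ and $DU(x)=t\nu$ with $t\ge\delta$. But Hopf's lemma, applied outside $\Omega$, gives $t<\delta$.
\end{proof}

From here until the end of Section 5, $\mathcal K$ is a compact connected subset of $\mathcal A_k$ containing $I$. Every $A\in\mathcal A_k$ lies in such a set: normalize the segment from $I$ to $A$. We assume that $A\in\mathcal K$ and that \eqref{range} holds. The positive constants $C,\rho,R_0,r_0,r_1,\delta_0$ depend only on $d$, $k$ and $\mathcal K$. In particular, they do not depend on $\delta$.

\begin{lem}\label{c0}
A convex solution of $P(A,\delta)$ satisfies
\[
0\le u-q\le C|x|^{2-d},\qquad B_{2\rho}\subset\Omega.
\]
\end{lem}

\begin{proof}
Let $f=u-q\ge0$ and $a=(\sigma_k^{ij}(A))$. The concavity of $\sigma_k^{1/k}$ gives $a^{ij}f_{ij}\ge0$ outside $\bar\Omega$. On $\bar\Omega$, which lies in the ellipsoid $\{q\le0\}$, we have $f=-q\le1$. Comparison with a multiple of the fundamental solution $(x\cdot a^{-1}x)^{(2-d)/2}$ gives $f\le C|x|^{2-d}$.

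Fix $R\ge1$ such that $\{q\le0\}\subset B_R$ and $f\le1/2$ on $\partial B_R$. For $|y|\le2\rho$, consider the affine function
\[
\ell(x)=-q(y)-Dq(y)\cdot(x-y)=1+\tfrac12y\cdot Ay-Ay\cdot x.
\]
If $\rho$ is small, then $\ell\ge1/2\ge f$ on $\partial B_R$. Also $\ell\ge-q=f$ on $\bar\Omega$. Hence $f\le\ell$ in $B_R$. At $x=y$ this says $u(y)\le0$, so $y\in\bar\Omega$.
\end{proof}

Next we use Savin's small perturbation theorem \cite{Sa2}, in the following form. Let $F$ be a continuous nondecreasing function of symmetric matrices with $F(0)=0$. Suppose that $F$ is smooth and uniformly elliptic on $\{|M|\le\eta\}$. Then every solution of $F(D^2g)=0$ in $B_1$ with $|g|\le\epsilon_0$ satisfies $\|g\|_{C^{2,1/2}(B_{1/2})}\le\eta$. The constant $\epsilon_0>0$ depends only on $d$, $\eta$, and the ellipticity constants and $C^2$ norm of $F$ on that set.

\begin{lem}\label{far}
There is $R_0\ge4$ such that every solution of \eqref{dual} satisfies
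\begin{equation}\label{decay}
|D^j(v-q^*)|\le Cr^{2-d-j}\quad\text{for } r\ge R_0,\ 0\le j\le3,
\end{equation}
\begin{equation}\label{cone}
2\rho r\le v\le Cr,\quad |Dv|\le C\quad\text{for }\delta\le r\le R_0,
\end{equation}
and $2v-p\cdot Dv\ge1$ on $\partial B_{R_0}$.
\end{lem}

\begin{proof}
By Lemma \ref{c0} and \eqref{asy}, we have $0\le q^*-v\le Cr^{2-d}$. For $|p|=2R\ge4$, put $g(y)=R^{-2}(v-q^*)(p+Ry)$. Then $|g|\le CR^{-d}$ in $B_1$, and $F(D^2g)=0$ with
\[
F(M)=e^{G(A^{-1}+M)}-e^{G(A^{-1})}.
\]
Here $e^G$ is extended by zero outside the positive definite matrices, which keeps it continuous and nondecreasing. For large $R$, Savin's theorem applies. The linear Schauder estimates then give $\|g\|_{C^3(B_{1/4})}\le CR^{-d}$, which is \eqref{decay}.

Since $2q^*-p\cdot Dq^*=2$, the last assertion follows after enlarging $R_0$. Finally, $v$ is convex on $\RR^d$, with $v(0)=0$ and $2\rho r\le v\le q^*$. This gives \eqref{cone}.
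\end{proof}

\section{The second derivative estimates}

In this section $v$ is a smooth solution of \eqref{dual}. We begin with the tangential directions.

\begin{lem}\label{tan}
If $\delta\le r\le R_0$ and $\tau$ is a unit vector orthogonal to $p$, then $v_{\tau\tau}\le C/r$.
\end{lem}

\begin{proof}
Let $O_t$ be the rotation by the angle $t$ in a fixed $2$-plane, and put $\ddot v(p)=\partial_t^2v(O_tp)|_{t=0}$. Each function $v\circ O_t$ satisfies the equation and the Robin condition. Differentiating twice in $t$ and using concavity, we get $L\ddot v\ge0$, and $\mathcal R\ddot v=0$ on $\partial B_\delta$.

The function $\psi=v-w=2v-p\cdot Dv$ satisfies $L\psi=0$, and $\mathcal R\psi=r^2v_{nn}>0$ on $\partial B_\delta$. By Lemma \ref{far}, $\ddot v\le C\psi$ on $\partial B_{R_0}$. A positive maximum of $\ddot v-C\psi$ on $\partial B_\delta$ would force $\mathcal R(\ddot v-C\psi)>0$, which is impossible. Hence $\ddot v\le C\psi\le Cv\le Cr$ on the whole annulus. For the plane spanned by $p$ and $\tau$, we have $\ddot v(p)=r^2v_{\tau\tau}-p\cdot Dv$. The lemma follows from \eqref{cone}.
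\end{proof}

Let $\chi=v-\rho r$. By \eqref{cone}, for $\delta\le r\le R_0$ we have
\begin{equation}\label{chi}
\rho r\le\chi\le Cr,\qquad|D\chi|\le C,\qquad p\cdot D\chi=\chi+w\ge\rho r.
\end{equation}
The next lemma is pointwise, and uses the axes of \eqref{theta}.

\begin{lem}\label{alg}
There is $r_0\in(0,1)$ with the following property. At a point where $r\le r_0$ and $L\chi\ge-1$, we have $|\chi_1|\ge\rho/2$ and $\lambda_1\ge r^{1-k}/C$. If $k=1$, we also have $\lambda_2\le C\sqrt r$.
\end{lem}

\begin{proof}
Since $L\chi=k-\rho Lr$, formula \eqref{id} gives
\[
\sum_i\theta_i\lambda_i(1-n_i^2)\le Cr.
\]
The largest term in $\sigma_k$ is $\lambda_1\cdots\lambda_k$, so this product is at least $1$. Therefore $\lambda_1\ge1$, and $\theta_i\ge1/\binom dk$ for $i\le k$. The term $i=1$ now gives $1-n_1^2\le Cr$. For small $r_0$ it follows from \eqref{chi} that
\[
|\chi_1|\ge n\cdot D\chi-C\sqrt{1-n_1^2}\ge\rho/2.
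\]
Also $1-n_2^2\ge n_1^2\ge1/2$, so the term $i=2$ gives $\theta_2\lambda_2\le Cr$. If $k\ge2$, then $\lambda_2\le Cr$ and $\lambda_1\ge\lambda_2^{1-k}\ge r^{1-k}/C$. If $k=1$, then $\theta_2=\lambda_2/d$, and so $\lambda_2^2\le Cr$.
\end{proof}

Suppose that $\gamma>1$ and that a quotient $z/\chi^\gamma$ has a positive interior maximum. Taking logarithms, we find at that point
\begin{equation}\label{first}
\frac{Dz}z=\gamma\frac{D\chi}\chi,\qquad\text{hence}\qquad p\cdot Dz=\gamma z\Big(1+\frac w\chi\Big),
\end{equation}
and
\begin{equation}\label{second}
\gamma\frac{L\chi}\chi\ge\frac{Lz}z-\frac{\gamma-1}\gamma\,\frac{|Dz|_G^2}{z^2}.
\end{equation}
We can now prove the main estimate.

\begin{lem}\label{key}
If $\delta<r_0$, then $w\le Cr^{k+1}$ for $\delta\le r\le r_0$.
\end{lem}

\begin{proof}
The quotient $w/\chi^{k+1}$ vanishes at $r=\delta$ and is at most $C$ at $r=r_0$. So it suffices to bound it at an interior maximum. There, since $\theta_i\le1$,
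\[
|Dw|_G^2=\sum_i\frac{\theta_ip_i^2}{\lambda_i}\le p\cdot Dw=(k+1)w\Big(1+\frac w\chi\Big).
\]
Inserting this and $Lw=k$ into \eqref{second}, we get
\[
(k+1)\frac{L\chi}\chi\ge\frac kw-\frac kw\Big(1+\frac w\chi\Big)=-\frac k\chi.
\]
Thus $L\chi\ge-1$, and Lemma \ref{alg} applies. The first component of \eqref{first} gives
\[
w=\frac{\chi\,|w_1|}{(k+1)|\chi_1|}\le\frac{Cr^2}{\lambda_1}\le Cr^{k+1}\le C\chi^{k+1}.\qedhere
\]
\end{proof}

For the Poisson equation we also need the leading coefficient.

\begin{lem}\label{key1}
Let $k=1$. There is $r_1\in(0,r_0]$ such that, if $\delta<r_1$, then $w\le\frac{r^2}{2d}+Cr^{5/2}$ for $\delta\le r\le r_1$.
\end{lem}

\begin{proof}
By Lemma \ref{key}, we can choose $r_1$ so that $w\le\chi/3$ for $r\le r_1$. Put $z=w-\frac{r^2}{2d}$. As before, it suffices to bound $z/\chi^{5/2}$ at a positive interior maximum. Since $\theta_i=\lambda_i/d$ and $\sum_i\theta_i=1$, we have
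\[
z_i=\frac{(1-\theta_i)p_i}{\lambda_i},\qquad Lz=1-\sum_j\theta_j^2\ge2\theta_i(1-\theta_i)\quad\text{for every }i.
\]
Using $p_iz_i\ge0$ and \eqref{first}, we obtain
\[
|Dz|_G^2=\sum_i\theta_i(1-\theta_i)p_iz_i\le\frac12\,Lz\;(p\cdot Dz)\le\frac53\,z\,Lz.
\]
So \eqref{second} gives $L\chi\ge0$. By Lemma \ref{alg}, $1-\theta_1\le\lambda_2\le C\sqrt r$ and $|\chi_1|\ge\rho/2$. The first component of \eqref{first} then gives $z\le Cr|z_1|\le Cr^{5/2}$.
\end{proof}

\begin{lem}\label{c2}
There is $\delta_0>0$ such that, if $\delta\le\delta_0$, then $\Delta v\le C/\delta$ on $\RR^d\setminus B_\delta$.
\end{lem}

\begin{proof}
On the annulus $\delta\le r\le2\delta$, consider
\[
P=w-\frac m2(r^2-\delta^2),\qquad m=\begin{cases}C_1\delta^{k-1},&k\ge2,\\[2pt] \frac3{2d},&k=1.\end{cases}
\]
We have $P=0$ at $r=\delta$. By Lemmas \ref{key} and \ref{key1}, we can fix $C_1=C_1(d,k,\mathcal K)$ so that $P\le0$ at $r=2\delta$ for all small $\delta$.

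Suppose that $P$ has an interior maximum. There $D^2v\,p=mp$. So one of the $\lambda_i$ equals $1/m$, and the others have eigenvectors orthogonal to $p$. Also
\[
LP=k-m\sum_i\theta_i\lambda_i.
\]
If $k=1$, the other eigenvalues add up to $d/3$, and $LP\ge1-\frac32\big(\frac49+\frac19\big)>0$. If $k\ge2$, the other eigenvalues are at least $\delta/C$ by Lemma \ref{tan}. For any one of them, say $\mu$, the equation gives
\[
\binom dk\ge\frac1m\,\mu\,\Big(\frac\delta C\Big)^{k-2},\qquad\text{so}\qquad\mu\le C\delta.
\]
Hence $LP\ge k-1-C\delta^k>0$ when $\delta$ is small. In both cases this contradicts maximality.

Therefore $P\le0$, and so $\partial_rP\le0$ at every point of $\partial B_\delta$. This says that $v_{nn}\le m$ there. Together with Lemma \ref{tan}, it gives $\Delta v\le C/\delta$ on $\partial B_\delta$. For $r\ge R_0$ we have $\Delta v\le C$ by \eqref{decay}. Since $L\Delta v\ge0$ by concavity, the maximum principle completes the proof.
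\end{proof}

\section{The continuity method}

Call the pair $(A,\delta)$ \emph{solvable} if $P(A,\delta)$ has a strictly convex solution.

\begin{lem}\label{radial}
The pair $(I,\delta)$ is solvable for $0<\delta\le\sqrt2$.
\end{lem}

\begin{proof}
For $a\ge\delta$, let $\Omega=B_a$ and
\[
u(x)=\int_a^{|x|}s\,g(s)\,ds,\qquad g(s)=\Big(1-\big(1-(\delta/a)^k\big)(a/s)^d\Big)^{1/k}.
\]
Then $(s^dg^k)'=ds^{d-1}$, which is the equation for radial functions, and $ag(a)=\delta$. Since $g>0$ and $g'\ge0$, we have $D^2u>0$. The limit of $u-|x|^2/2$ at infinity is $-a^2/2-\int_a^\infty s(1-g)\,ds$. It is continuous in $a$, equals $-\delta^2/2\ge-1$ at $a=\delta$, and tends to $-\infty$ as $a\to\infty$. So it equals $-1$ for some $a$.
\end{proof}

\begin{lem}\label{open}
If $(A,\delta)$ is solvable and satisfies \eqref{range}, then all nearby pairs in $\mathcal A_k\times(0,\infty)$ are solvable.
\end{lem}

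\begin{proof}
Write $\delta^{-2}v(\delta p)=\frac12p\cdot A^{-1}p+\delta^{-2}+f(p)$ for $|p|\ge1$. Let $X$ and $Y$ be the Banach spaces of functions on $\RR^d\setminus B_1$ with norms
\[
\sup_{R\ge1}R^{1/2}\|f(R\,\cdot)\|_{C^{2,1/2}(\bar B_2\setminus B_1)}\quad\text{and}\quad\sup_{R\ge1}R^{5/2}\|g(R\,\cdot)\|_{C^{0,1/2}(\bar B_2\setminus B_1)},
\]
respectively. By \eqref{decay}, $f\in X$. The dual problem says that
\[
\Big(G(A^{-1}+D^2f)-G(A^{-1}),\ \mathcal R\big(\tfrac12p\cdot A^{-1}p+\delta^{-2}+f\big)\big|_{\partial B_1}\Big)
\]
vanishes in $Y\times C^{1,1/2}(\partial B_1)$. Near the given solution, $A^{-1}+D^2f$ stays uniformly positive and this expression is a $C^1$ function of $(A,\delta,f)$. Its derivative in $f$ is $(L,\mathcal R)$. We claim that this derivative is an isomorphism.

The operator $L$ is uniformly elliptic, and its coefficients tend to the matrix $a=(G^{ij}(A^{-1}))$ at infinity. Put $s=(p\cdot a^{-1}p)^{1/2}$ and $\omega=(s+N)^{-1/2}$. Then
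\[
L\omega=-\frac12(s+N)^{-3/2}\Big(Ls-\frac{3|Ds|_G^2}{2(s+N)}\Big).
\]
The function $sLs$ has a positive lower bound and tends to $d-1\ge2$ at infinity. The function $|Ds|_G^2$ is bounded and tends to $1$. So for large $N$ we have $L\omega\le-\kappa r^{-5/2}$ with some $\kappa>0$. Moreover, $\mathcal R\omega\ge\omega$ and $\omega+\omega_r>0$.

Given $(g,\varphi)$, solve $L\phi=g$ in $B_R\setminus\bar B_1$, with $\mathcal R\phi=\varphi$ on $\partial B_1$ and $\phi+\phi_r=0$ on $\partial B_R$. Both boundary conditions have the form $\phi+\partial\phi/\partial\nu$ for the outer normal of the annulus, so the linear Schauder theory \cite[Theorem 6.31]{GT} provides a solution. By the maximum principle, $|\phi|$ is at most a multiple of $(\|g\|+\|\varphi\|)\,\omega$, uniformly in $R$. Letting $R\to\infty$ and using the scaled Schauder estimates, we obtain a solution in $X$. It is unique by the maximum principle. This proves the claim.

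The implicit function theorem now gives $C^{2,1/2}$ solutions of \eqref{dual} for nearby pairs. They are smooth up to the boundary by the Schauder theory, and Lemma \ref{leg} applies.
\end{proof}

For closedness we use the Evans-Krylov estimate and its version for oblique boundary conditions \cite{LT,LZ}. They state that a solution of a concave uniformly elliptic equation $F(D^2v)=\mathrm{const}$, satisfying a linear oblique condition with smooth coefficients on a smooth boundary, is locally bounded in $C^{2,\alpha}$ up to that boundary. The bound depends only on the local supremum of $|v|$ and on the data, and $\alpha>0$ depends only on the data.

\begin{proof}[Proof of Theorem \ref{exist}]
Decrease $\delta_0$ so that \eqref{range} holds for all $A\in\mathcal K$ and $\delta\le\delta_0$, and fix such a $\delta$. The set of $A\in\mathcal K$ for which $(A,\delta)$ is solvable contains $I$ and is open in $\mathcal K$, by Lemmas \ref{radial} and \ref{open}.

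To see that it is closed, let $A_j\to A$, and let $v_j$ be the corresponding solutions of \eqref{dual}. Lemma \ref{c2} gives $\lambda_d\ge\delta/C$, and the equation gives $\lambda_1\lambda_d^{k-1}\le\binom dk$. So all the Hessians $D^2v_j$ lie in one compact set of positive definite matrices. On this set, $G$ agrees with the infimum of its tangent planes at points of the set, which is a concave uniformly elliptic operator. By the estimates just quoted, a subsequence converges in $C^2$ on bounded subsets of $\RR^d\setminus B_\delta$. The limit solves \eqref{dual}, since \eqref{decay} is uniform, and it is smooth by the Schauder theory.

As $\mathcal K$ is connected, $(A,\delta)$ is solvable for all $A\in\mathcal K$ and $\delta\le\delta_0$. In the original variables, this gives existence for
\[
c<c_0:=\tfrac12b\cdot A^{-1}b-\delta_0^{-2}.
\]
Uniqueness and the decay rate are Lemmas \ref{comp} and \ref{c0}.

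For the last assertion, take $\mathcal K$ to be a neighborhood of $I$. By Lemmas \ref{radial} and \ref{open}, the solvable pairs include a neighborhood of the compact set $\{I\}\times[\delta_0,\sqrt2]$. So if $A$ is close to $I$, then $(A,\delta)$ is solvable for every $\delta\le\sqrt2$. By \eqref{range}, this covers all $c<\bar c$.
\end{proof}

\section{Some non-existence results}

This section uses only Lemmas \ref{ext} and \ref{comp}. For the matrices in both theorems, uniqueness implies that a convex solution is even in $x_1$ and radial in $x'=(x_2,\dots,x_d)$. In particular, $0\in\Omega$.

\begin{proof}[Proof of Theorem \ref{non}]
Let $\varepsilon<1$. From
\[
\binom{d-1}{k-1}\Lambda\varepsilon^{k-1}+\binom{d-1}k\varepsilon^k=\binom dk
\]
we get $\Lambda\varepsilon^{k-1}\ge1$. Suppose that there is a convex solution, and normalize it to a solution of $P(A,\delta)$ with $\delta^2=\varepsilon/K$. Then \eqref{range} holds, so $u\ge q$. In this proof, $C$ depends only on $d$, $k$ and $K$.

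Consider the convex functions of two variables
\[
U(y)=u\big(y_1/\sqrt\Lambda,\ y_2/\sqrt\varepsilon,\ 0\big),\qquad V(\xi)=v\big(\sqrt\Lambda\,\xi_1,\ \sqrt\varepsilon\,\xi_2,\ 0\big).
\]
By symmetry, $V$ is the Legendre transform of $U$. Since $0\le v\le q^*$, we have $0\le V\le\frac12|\xi|^2+1$. So $V$ has Lipschitz constant at most $C$ on $B_2$. Put
\[
a=K^{-1/2},\qquad J=(a/3,2a/3),\qquad\tau=\delta/\sqrt\Lambda\le C\varepsilon^{k/2}.
\]

We first show that
\begin{equation}\label{det}
V_{11}V_{22}\ge1/C\quad\text{almost everywhere in }(\tau,1)\times J.
\end{equation}
Let $\xi$ be a point of this rectangle, let $y\in\partial V(\xi)$, and let $p,x\in\RR^d$ be the corresponding points. Then $p\in\partial u(x)$ and $|p|>\delta$. So $x\notin\bar\Omega$ and $Du(x)=p$. Since $\xi_2>0$, we have $0<y_2\le C$.

By the radial symmetry in $x'$, the matrix $D^2u(x)$ consists of two blocks. One is a $2\times2$ block with determinant $\Lambda\varepsilon\det D^2U(y)$. The other is the identity of size $d-2$ multiplied by
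\[
u_2(x)/x_2=\varepsilon\xi_2/y_2\ge\varepsilon/C.
\]
All eigenvalues are nonnegative, so
\[
\binom dk\ge\Lambda\varepsilon\,\det D^2U(y)\,(\varepsilon/C)^{k-2}.
\]
Thus $\det D^2U(y)\le C$. By Aleksandrov's theorem, $\partial V$ is differentiable at almost every $\xi$, and at such points $D^2U(y)D^2V(\xi)=I$. This proves \eqref{det}.

By Lemma \ref{ext}, $V(0,\cdot)$ is linear on $[0,a]$. For $0<t<1$, the convex function $V(t,\cdot)-V(0,\cdot)$ is bounded by $Ct$ in absolute value on $[0,a]$. Its slopes on $J$ are therefore bounded by $Ct$, and
\[
\int_JV_{22}(t,s)\,ds\le Ct.
\]
By \eqref{det} and the Cauchy-Schwarz inequality, $\int_JV_{11}(t,s)\,ds\ge1/(Ct)$ for almost every $t\in(\tau,1)$. On the other hand, $\int_\tau^1V_{11}(t,s)\,dt\le C$ by the Lipschitz bound. Integrating over the rectangle, we obtain $\log(1/\tau)\le C$. This is false when $\varepsilon$ is small.
\end{proof}

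\begin{proof}[Proof of Theorem \ref{non1}]
Suppose that convex solutions exist along a sequence $\varepsilon\to0$. We work in the original variables, so that $|Du|=1$ on $\partial\Omega$. Put $Q=\frac12x\cdot Ax+c$. By Lemma \ref{comp}, $u\ge Q$, and so $\Omega\subset E=\{Q\le0\}$. The ellipsoids $\varepsilon E$ converge to the segment $[-e_1,e_1]$.

We first determine $u$ along the positive $x_1$-axis. The function $u-Q\ge0$ is harmonic outside $\bar\Omega$, is at most $|c|$ on $\bar\Omega$, and tends to zero at infinity. For $1<t_0<t$, let
\[
W(y)=\int_{-t_0}^{t_0}|y-se_1|^{2-d}\,ds.
\]
This function is superharmonic, is infinite on $[-e_1,e_1]$, and is finite at $te_1$. Hence $\min_{\varepsilon E}W\to\infty$, and
\[
0\le\varepsilon\,(u-Q)(te_1/\varepsilon)\le\frac{\varepsilon|c|\,W(te_1)}{\min_{\varepsilon E}W}\to0.
\]
Thus $\varepsilon u(te_1/\varepsilon)\to(t^2-1)/2$ for every $t>1$. By convexity, $u_1(te_1/\varepsilon)\to t$.

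Let $le_1$ be the point of $\partial\Omega$ with normal $e_1$. Then $u_1(le_1)=1$ and $\limsup\varepsilon l\le1$. Since $u_1$ is nondecreasing along the axis and $t>1$ is arbitrary, we get
\begin{equation}\label{axis}
u\big((l+s)e_1\big)\to s\quad\text{for every }s\ge0.
\end{equation}

Outside $\Omega$ we have $0\le D^2u\le dI$, so
\[
|Du|\le1+d\dist(\cdot,\Omega)\le1+d\,u.
\]
A subsequence of the translates $u(\cdot+le_1)$ therefore converges locally uniformly to a convex function $u^0\ge\max(x_1,0)$. Let $\Sigma$ be the component of $\{u^0>0\}$ containing $\{x_1>0\}$. In $\Sigma$ we have $\Delta u^0=d$ and $|Du^0|\le1+d\,u^0$.

The function $u^0_{11}$ is nonnegative and harmonic in $\Sigma$. By \eqref{axis} it vanishes on the positive axis, so it vanishes identically. As $D^2u^0\ge0$, all the derivatives $u^0_{1j}$ vanish, and $u^0_1\equiv1$. The radial symmetry in $x'$ and the equation now give
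\[
u^0=x_1+\frac d{2(d-1)}|x'|^2
\]
in $\{x_1>0\}$, and hence in $\Sigma$ by analyticity. Since $u^0=0$ on $\partial\Sigma$, the set $\Sigma$ is the whole connected region where this polynomial is positive. Near a point of $\partial\Sigma$ with $x'\ne0$ we then have $|Du^0|>1+d\,u^0$, a contradiction.
\end{proof}

\end{document}
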